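\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem*{theoremA*}{Theorem A}
\newtheorem*{theoremB*}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\alph*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Mat}{Mat}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
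\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}

\begin{document}
\title[Wild inertia in quasi-\'etale towers]{On the size of wild inertia in towers of Galois quasi-\'etale covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local \'etale fundamental group, wild ramification, Witt-rational singularity.}
\subjclass[2020]{14E20, 14B05, 14J17, 14G17}

\begin{abstract}
We study whether wild ramification must stop in a tower of Galois quasi-\'etale covers. We prove that it need not. In every positive characteristic, we exhibit a normal hypersurface singularity of dimension two whose local \'etale fundamental group has a wild inertia subgroup containing a nonabelian free pro-$p$ group. The singularity is $W\sO$-rational and has no tame covers. All its Galois quasi-\'etale covers of $p$-power degree are $\bQ_p$-rational and totally ramified along one exceptional divisor. As an application, covers of the formal plane in odd characteristic that are tame along a fixed branch curve can have unbounded wild inertia over the origin. In the opposite direction, we show that wild ramification always stops over log canonical surface singularities.
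\end{abstract}
\maketitle

\section{Introduction}

The local fundamental group of a normal complex surface singularity is determined by its resolution graph \cite{Mum61}. In characteristic $p>0$, a similar description holds for the prime-to-$p$ quotient \cite{GM71,CS93}. It does not hold for the whole group, as Artin showed with rational double points \cite{Art77}. The reason is that a \emph{quasi-\'etale} cover, that is, a finite cover \'etale in codimension one, may be wildly ramified along exceptional divisors. In Artin's examples this phenomenon is finite: it disappears after passing to one suitable cover. We ask whether this is always so.

\begin{question}\label{q.main}
Let $X$ be a normal variety over an algebraically closed field of characteristic $p>0$, and let
\[
X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots
\]
be a tower in which every $X_n\to X$ is Galois and quasi-\'etale. Is $X_{n+1}\to X_n$ tame along every divisorial valuation centered on $X_n$, for all $n\gg0$?
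\end{question}

For KLT singularities one expects more, namely that the tower is eventually \'etale. This holds in characteristic zero \cite{Xu14,GKP16}, for strongly $F$-regular singularities \cite{CST18,BCGST19}, and for threefolds with $p>5$ \cite{CRS}. Carvajal-Rojas and Yasuda proved it for surfaces in all characteristics by means of stringy motives \cite{CRY25}. They single out the \emph{purely wild} case, where all Galois groups are $p$-groups, as the main difficulty. The geometric input for their strict descent of stringy motives is that a ramified cover stays ramified over a resolution. In the purely wild case they deduce this from $W\sO$-rationality, or rather from its consequence $\bQ_p$-rationality \cite[\S3]{CRY25}.

Beyond the KLT case, infinite purely wild towers are easy to find. For instance, the cone over an ordinary elliptic curve has one. That tower is \'etale over the resolution, so it has no bearing on Question~\ref{q.main}, and it is excluded by $W\sO$-rationality. One may thus hope that purely wild towers over $W\sO$-rational singularities stabilize, and more generally that the wild inertia groups in a local fundamental group are finite. Our main result shows that both hopes fail.

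\begin{mainthm*}[Theorem \ref{thm.main}]
Let $q\geq7$ be any power of $p$. Put
\[
a=y^{q^2}-x^{q^2-1}y,\qquad b=x^{q^3-q+1}+y\bigl(y^{q^2-1}-x^{q^2-1}\bigr)^q,
\]
and let $\hat X=\Spec k[[x,y,z]]/(z^q-a^{q-1}z-b)$. Then $\hat X$ is normal and the following hold.
\begin{enumerate}
\item The singularity is $W\sO$-rational. It has a log resolution whose exceptional divisor is a star-shaped tree of smooth rational curves, with central curve $E$. Every quasi-\'etale cover that is tame along $E$ is trivial.
\item Every Galois quasi-\'etale cover of $p$-power degree is totally ramified along $E$ and has a $\bQ_p$-rational singularity.
\item The wild inertia group at $E$ in the local \'etale fundamental group of $\hat X$ contains a free pro-$p$ group of rank two. This subgroup injects into the maximal pro-$p$ quotient of the local \'etale fundamental group.
\end{enumerate}
\end{mainthm*}

So Question~\ref{q.main} has a negative answer in every positive characteristic, already for purely wild towers over $W\sO$-rational surfaces. No alteration removes the wild ramification. Moreover, every finite $p$-group is the Galois group of a totally ramified step between two quasi-\'etale covers of this one singularity; see Corollary~\ref{cor.towers}. To our knowledge, no infinite wild inertia group in the local fundamental group of a normal singularity has appeared in the literature before.

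The result also bears on smooth surfaces. By Abhyankar's lemma, a cover of a regular scheme that is tame along a normal crossings branch divisor is tame along every valuation. This implication is known to fail for more singular branch divisors; see \cite{KS10} for the different notions of tameness. We show that, for a fixed branch divisor, the failure can be unbounded.

\begin{theoremA*}[Theorem \ref{thm.plane}]
Let $p$ be odd. There are a reduced curve $C\subset\Spec k[[u,v]]$ and a divisor $D$ over the origin with the following property. The finite Galois covers that are \'etale off $C$ and tame at the generic points of $C$ have wild inertia groups of unbounded order at $D$.
\end{theoremA*}

On the positive side, starting from \cite[Theorem B]{CRY25}, we answer the local form of Question~\ref{q.main} affirmatively for log canonical surfaces, including in characteristics $2$ and $3$.

\begin{theoremB*}[Theorem \ref{thm.lc}]
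A log canonical surface germ has a quasi-\'etale cover all of whose Galois quasi-\'etale covers are tame along every divisor.
\end{theoremB*}

In particular, $\hat X$ is not log canonical. We do not settle the finiteness problem for KLT singularities of higher dimension. What the Main Theorem shows about that problem is that $\bQ_p$-rationality, even of all members of a tower, is not enough to solve it.

We now describe the construction. The equation of $\hat X$ is modeled on the genus theory used by Golod and Shafarevich to produce infinite class field towers \cite{GS64}. It defines an Artin--Schreier cover of the plane branched along many lines, which therefore has many abelian quasi-\'etale covers. We do not count relations, however. We write down a nonabelian tower directly, by gluing two Lang torsors \cite{Lan56} with $4\times4$ matrix coefficients. The gluing condition is quadratic. It holds because the norm form of $\bF_{q^2}/\bF_q$, which is anisotropic over $\bF_q$, vanishes on the difference between a point of a certain plane curve and its Frobenius image. The condition is insensitive to multiplying our matrices by noncommuting variables, and this produces the free subgroup.

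\begin{convention}
The field $k$ is algebraically closed of characteristic $p>0$. A \emph{germ} is the spectrum of a two-dimensional complete normal Noetherian local $k$-algebra with residue field $k$. Covers are finite, normal and connected. Subgroups of profinite groups are closed.
\end{convention}

\section{Inertia Groups}

Let $Z$ be a germ with closed point $o$. We write $\Pi(Z)=\pi_1^{\text{\'et}}(Z\setminus\{o\})$. By purity of the branch locus, this group classifies the quasi-\'etale covers of $Z$.

Let $Y\to Z$ be a Galois cover with group $G$. Let $F$ be a divisor over $Y$, lying over the divisor $E$ over $Z$. Its \emph{inertia group} consists of the elements of $G$ that fix $F$ and act trivially on its residue field. This group has a unique Sylow $p$-subgroup, the \emph{wild inertia group}, with cyclic quotient. The cover is \emph{tame} along $E$ if the wild inertia group is trivial, and \emph{totally ramified} along $E$ if the inertia group is $G$. A general cover is tame along $E$ if its Galois closure is. Passing to the limit over all quasi-\'etale covers, we get the wild inertia group $P_E\subset\Pi(Z)$. It is a pro-$p$ group, defined up to conjugation.

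We use Abhyankar's lemma \cite[XIII, \S5]{SGA1} in the following form.

\begin{lemma}\label{lem.abh}
Let $C$ be a curve on a germ $Z$. Let $Y\to Z$ be a Galois cover with group $G$, \'etale off $C$ and tame at the generic points of $C$.
\begin{enumerate}
\item Suppose that there is a finite purely inseparable map $Z\to\Spec k[[u,v]]$ such that $C$ is the preimage of $\{u=0\}$. Then the preimage of $C$ in $Y$ is irreducible, with inertia group $G$.
\item Suppose that there is a finite surjection $\Spec k[[u,v]]\to Z$, of separable degree prime to $p$, such that the preimage of $C$ lies in $\{uv=0\}$. Then $p\nmid\#G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Purely inseparable maps change neither \'etale covers nor their inertia groups. So in (a) we may take $Z=\Spec k[[u,v]]$, and then $Y$ is obtained by extracting a root of $u$.

In (b), a component of the pullback of $Y$ is dominated by $\Spec k[[u^{1/n},v^{1/n}]]$ for some $n$ prime to $p$. Its Galois group is a subgroup of $G$ whose index divides the separable degree of the given surjection.
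\end{proof}

\section{A Singularity without Tame Covers}

\begin{setup}\label{setup}
Fix a power $q\geq7$ of $p$ and put $N=q^3-q+1$. Let
\[
a=y^{q^2}-x^{q^2-1}y=\prod_{c\in\bF_{q^2}}(y-cx),\qquad b=x^N+y\bigl(y^{q^2-1}-x^{q^2-1}\bigr)^q .
\]
These are homogeneous of degrees $q^2$ and $N$. Let $X\subset\bA^3$ be the surface
\[
z^q-a^{q-1}z=b,
\]
and let $\hat X$ be the spectrum of its completed local ring at the origin. We write
\[
\xi=y/x,\qquad \bar a=\xi^{q^2}-\xi=a/x^{q^2},\qquad \zeta=z/a .
\]
\end{setup}

Dividing the equation by $a^q$ and using $1/\bar a=-\sum_c1/(\xi-c)$, we obtain
\begin{equation}\label{eq.zeta}
\zeta^q-\zeta=y^{1-q}+\frac{x^{1-q}}{\bar a^{\,q}}=y^{1-q}-\sum_{c\in\bF_{q^2}}f_c,
\qquad\text{where } f_c\coloneqq\frac{x}{(y-cx)^q}.
\end{equation}

\subsection{The resolution}

\begin{lemma}\label{lem.blowup}
The surface $X$ is a normal variety, smooth away from the origin. Let $X'$ be the normalization of the blowup $\mathrm{Bl}_0\bA^2_{x,y}$ in the function field of $X$. Then the exceptional locus of $X'\to X$ is a curve $E\cong\bP^1$ with $E^2=-1/q$. The surface $X'$ is smooth except at $N$ points of $E$. At each of them its completed local ring is $k[[x,w,z']]/(z'^q-xw)$, with $E=\{x=z'=0\}$.
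\end{lemma}

\begin{proof}
At a singular point, the $z$-derivative of the equation gives $a=0$. The other two derivatives then reduce, up to sign, to
\[
\partial_xb=x^{N-1},\qquad \partial_yb=(y^{q^2-1}-x^{q^2-1})^q .
\]
So $x=y=z=0$. A hypersurface in $\bA^3$ with an isolated singularity is normal. It is connected because it is finite and flat over $\bA^2$, with a single point over the origin.

Substituting $y=x\xi$ and $z=x^{q^2-1}z'$ gives
\begin{equation}\label{eq.chart}
z'^q=xw,\qquad w\coloneqq\bar b+x^{q-2}\bar a^{\,q-1}z',\qquad \bar b\coloneqq1+\xi(\xi^{q^2-1}-1)^q .
\end{equation}
The polynomial $\bar b$ has degree $N$. Its derivative is $(\xi^{q^2-1}-1)^q$, at whose roots $\bar b=1$. So $\bar b$ has $N$ simple roots. At the corresponding points of $\{x=z'=0\}$, the functions $x,w,z'$ are local coordinates on the ambient space. At all other points the surface \eqref{eq.chart} is smooth. The same computation in the other chart, with $b(0,1)=1$, gives smoothness at the point $\xi=\infty$.

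These two charts are normal and finite over the blowup, so they describe $X'$. The curve $E$ maps isomorphically onto the exceptional line of the blowup, and that line pulls back to $qE$. The projection formula gives $qE^2=-1$.
\end{proof}

The singular points of $X'$ are toric of type $A_{q-1}$, with $E$ a toric boundary component. Resolving them gives a log resolution whose exceptional divisor consists of $E$ and $N$ chains of smooth rational curves attached to it. The structure sheaf of this tree has no higher cohomology. An isolated singularity is $W\sO$-rational if the exceptional divisor of a log resolution has no higher $W\sO_{\bQ}$-cohomology \cite[\S4.6]{CR12}. Hence $X$ is $W\sO$-rational.

From now on, $X'$ also denotes the base change to $\hat X$.

\subsection{Tame covers and purely wild covers}

\begin{proposition}\label{prop.tame}
Every quasi-\'etale cover of $\hat X$ that is tame along $E$ is trivial.
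\end{proposition}

\begin{proof}
We may assume that the cover $Y\to\hat X$ is Galois, with group $G$. Let $Y'$ be the normalization of $X'$ in the function field of $Y$. By Lemma~\ref{lem.blowup}, Lemma~\ref{lem.abh}(a) applies at every closed point of $E$. Hence the preimage $F\subset Y'$ of $E$ is unibranch everywhere. It is connected by Zariski's main theorem, so it is irreducible. By the same lemma, the stabilizer of each closed point of $F$ is the inertia group $I$ of $F$.

Thus $G/I$ acts freely on the normalization of $F$, with quotient $E\cong\bP^1$. Therefore $G=I$, which is cyclic of some order $n$ prime to $p$.

By Kummer theory, $Y$ is obtained by extracting the $n$-th root of a rational function. Its divisor on $X'$ has the form $jE+nD$, with $\gcd(j,n)=1$ and $D$ a Weil divisor. Since $qD$ is Cartier, intersecting with $qE$ gives $j\equiv0\pmod n$. So $n=1$.
\end{proof}

\begin{corollary}\label{cor.total}
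Let $Y\to\hat X$ be a Galois quasi-\'etale cover whose group $G$ is a $p$-group. Then it is totally ramified along $E$. Moreover, every resolution $\psi\colon\tilde Y\to Y$ satisfies $\mathbf R\psi_*\bZ/p^n=\bZ/p^n$ for all $n$. In particular, $Y$ is $\bQ_p$-rational.
\end{corollary}

\begin{proof}
A proper subgroup of $G$ lies in a normal subgroup of index $p$. If the inertia group were proper, we would get a cover of degree $p$ unramified along $E$. This contradicts Proposition~\ref{prop.tame}.

Suppose that $\tilde Y$ has a connected \'etale $\bZ/p$-cover. It defines a quasi-\'etale cover $Y_1\to Y$ that is unramified along every divisor. The Galois closure of $Y_1\to\hat X$ has $p$-power degree and is not totally ramified along $E$, a contradiction. So $H^1_{\text{\'et}}(\tilde Y,\bZ/p)=0$.

The closed fiber of $\psi$ is connected, proper and of dimension at most one. By Artin--Schreier theory it has no $\bZ/p$-cohomology in degrees $\geq2$. Proper base change and induction on $n$ finish the proof.
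\end{proof}

\section{Free Subgroups of the Wild Inertia Group}

We work in Setup~\ref{setup}. By Corollary~\ref{cor.total}, the group $P_E$ surjects onto every pro-$p$ quotient of $\Pi(\hat X)$. It remains to construct a large such quotient.

For a commutative $\bF_q$-algebra $B$, let
\[
\Lambda_B=\Mat_4\bigl(B\nc{T_1,T_2}\bigr),
\]
where $T_1,T_2$ are noncommuting variables that commute with $B$. Let $J_B\subset\Lambda_B$ be the ideal generated by $T_1$ and $T_2$. Let $\sigma$ be the ring endomorphism of $\Lambda_B$ that raises all coefficients in $B$ to the $q$-th power and fixes $T_1,T_2$. When $B=\bF_q$, we drop the subscript. Note that $1+J$ is a pro-$p$ group.

\subsection{A matrix annihilated by its Frobenius twist}

\begin{lemma}\label{lem.matrix}
There is an element $\Psi\in\Lambda_{k[\xi]}$, linear in $T_1,T_2$, with the following properties.
\begin{enumerate}
\item $\Psi^2=0$ and $\sigma(\Psi)\Psi=0$.
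\item For all $c\in\bF_{q^2}$, the value $A_c\coloneqq\Psi(c)$ lies in $\Lambda$. Also, $A_0=0$.
\item $\Psi/\bar a=-\sum_{c\in\bF_{q^2}}A_c/(\xi-c)$.
\item The $\bF_q$-span of the $A_c$ contains $\Sigma T_1$ and $\Sigma T_2$, for a matrix $\Sigma\in\Mat_4(\bF_q)$ that is not nilpotent.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an $\bF_q$-basis $\theta_1,\theta_2$ of $\bF_{q^2}$. For commuting variables $S=(S_1,S_2)$, consider the norm form
\[
Q(S)=(S_1\theta_1+S_2\theta_2)(S_1\theta_1^q+S_2\theta_2^q)\in\bF_q[S_1,S_2].
\]
Define a column vector and a row vector by
\[
\mathbf v(S)=\bigl(1,\ S_1,\ S_2,\ Q(S)\bigr)^{\mathsf t},\qquad
\mathbf w(S)=\bigl(Q(S),\ -\partial_1Q(S),\ -\partial_2Q(S),\ 1\bigr).
\]
In every characteristic we have
\begin{equation}\label{eq.pairing}
\mathbf w(S')\,\mathbf v(S)=Q(S'-S).
\end{equation}
Put
\[
\Phi(S)=(S_1T_1+S_2T_2)\,\mathbf v(S)\,\mathbf w(S)\in\Lambda_{\bF_q[S]}.
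\]
Let $s=(s_1,s_2)\in k[\xi]^2$ be the unique solution of the linear system
\[
s_1\theta_1+s_2\theta_2=\xi,\qquad s_1\theta_1^q+s_2\theta_2^q=\xi^q,
\]
and define $\Psi=\Phi(s)$.

(a) Write $s^q=(s_1^q,s_2^q)$. Since $\Phi$ has coefficients in $\bF_q$, we have $\sigma(\Psi)=\Phi(s^q)$. Subtracting the second equation of the system from the $q$-th power of the first gives
\[
(s_1^q-s_1)\theta_1^q+(s_2^q-s_2)\theta_2^q=0 .
\]
Hence $Q(s^q-s)=0$. By \eqref{eq.pairing}, both $\mathbf w(s)\mathbf v(s)$ and $\mathbf w(s^q)\mathbf v(s)$ vanish, which proves (a).

(b) For $c\in\bF_{q^2}$, the pair $s(c)\in\bF_q^2$ consists of the coordinates of $c$ in the chosen basis. So the $A_c$ are exactly the values of $\Phi$ on $\bF_q^2$, and $A_0=\Phi(0)=0$.

(c) We have $\deg s_i\leq q$ and $Q(s)=\xi^{q+1}$. Thus $\deg_\xi\Psi\leq3q+2<q^2$. Since $d\bar a/d\xi=-1$, assertion (c) is Lagrange's interpolation formula.

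(d) The polynomial $\Phi(S_1,0)$ has degree $5<q$. So its coefficients are $\bF_q$-linear combinations of its values on $\bF_q$. In terms of the elementary matrices $e_{ij}$, the coefficient of $S_1$ is $e_{14}T_1$, and the coefficient of $S_1^5$ is $Q(1,0)^2e_{41}T_1$. Here $Q(1,0)=\theta_1^{q+1}\neq0$. The same argument applies to $\Phi(0,S_2)$. We may therefore take $\Sigma=e_{14}+e_{41}$.
\end{proof}

\subsection{Gluing Lang torsors}

The open sets $U_0=\{x\neq0\}$ and $U_1=\{a\neq0\}$ cover $U\coloneqq X\setminus\{0\}$. On $U_0\cap U_1$ define
\[
g_0=1+\zeta\bigl(\sigma(\Psi)-\Psi\bigr)+y^{1-q}\sigma(\Psi),\qquad
g_1=1-\frac{x^{1-q}}{\bar a^{\,q}}\,\sigma(\Psi),\qquad
h=1+\zeta\Psi .
\]

\begin{lemma}\label{lem.glue}
The element $g_i$ is regular on $U_i$ for $i=0,1$, and $\sigma(h)\,g_1=g_0\,h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem.matrix}(b), $\sigma(\Psi)-\Psi$ vanishes at every $c\in\bF_{q^2}$, so it is divisible by $\bar a$. Also, $\sigma(\Psi)$ is divisible by $\xi^q$. Since $\zeta\bar a=z/x^{q^2}$ and $y^{1-q}\xi^q=y/x^q$, the element $g_0$ is regular on $U_0$. Applying $\sigma$ to Lemma~\ref{lem.matrix}(c) gives
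\begin{equation}\label{eq.g1}
g_1=1+\sum_{c\neq0}f_cA_c,
\end{equation}
which is regular on $U_1$.

By Lemma~\ref{lem.matrix}(a), the products $\sigma(\Psi)^2$, $\sigma(\Psi)\Psi$ and $\Psi^2$ all vanish. Therefore
\[
\sigma(h)g_1=1+\Bigl(\zeta^q-\frac{x^{1-q}}{\bar a^{\,q}}\Bigr)\sigma(\Psi),
\qquad
g_0h=1+\bigl(\zeta+y^{1-q}\bigr)\sigma(\Psi).
\]
These agree by \eqref{eq.zeta}.
\end{proof}

Fix $n\geq1$ and put $G_n=(1+J)/(1+J^{n+1})$. Over $U_i$, consider the scheme of solutions $M=1+M_1+\dots+M_n$ of
\begin{equation}\label{eq.lang}
\sigma(M)=g_iM
\end{equation}
modulo terms of degree $>n$ in $T_1,T_2$. Here $M_j$ is homogeneous of degree $j$, and we set $M_0=1$. In degree $j$ the equation reads
\[
\sigma(M_j)-M_j=(g_i-1)M_{j-1}.
\]
This is a system of Artin--Schreier equations for the coefficients of $M_j$. So the scheme of solutions is finite, \'etale and surjective over $U_i$. If $M$ and $M'$ are two solutions, then $M^{-1}M'$ is fixed by $\sigma$. Hence this scheme is a $G_n$-torsor under right multiplication.

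If $\sigma(M)=g_1M$, then Lemma~\ref{lem.glue} gives $\sigma(hM)=g_0hM$. So $M\mapsto hM$ glues the two torsors into a $G_n$-torsor over $U$, compatibly in $n$. We obtain a continuous homomorphism $\pi_1^{\text{\'et}}(U)\to1+J$. Restricting to the punctured germ, we get
\[
\rho\colon\Pi(\hat X)\longrightarrow1+J .
\]

Concretely, let $K$ be the function field of $\hat X$. Choose a solution $M\in1+J_{K^{\mathrm{sep}}}$ of $\sigma(M)=g_1M$. Then $\gamma(M)=M\rho(\gamma)$ for $\gamma\in\Gal(K^{\mathrm{sep}}/K)$. By \eqref{eq.g1}, we may choose $M$ with $M_1=\sum_{c\neq0}m_cA_c$, where $m_c^q-m_c=f_c$. Then
\begin{equation}\label{eq.linear}
\rho(\gamma)\equiv1+\sum_{c\neq0}\chi_c(\gamma)A_c\pmod{J^2},
\qquad \chi_c(\gamma)\coloneqq\gamma(m_c)-m_c\in\bF_q .
\end{equation}

\subsection{The monodromy}

\begin{lemma}\label{lem.indep}
The homomorphism $(\chi_c)_{c\neq0}\colon\Gal(K^{\mathrm{sep}}/K)\to\bF_q^{\,q^2-1}$ is surjective.
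\end{lemma}

\begin{proof}
Let $K_0=\Frac k[[x,y]]$, so that $K=K_0(\zeta)$. The Galois group of $K_0(\zeta,m_c:c\neq0)$ over $K_0$ acts on the $q^2$ generators by translations. This embeds it in $\bF_q^{\,q^2}$. It suffices to show that the embedding is onto.

Suppose it is not. Then the image is killed by a nonzero $\bF_p$-linear form, which is the trace to $\bF_p$ of an $\bF_q$-linear form, say with coefficients $(\lambda_c)_{c\in\bF_{q^2}}\neq0$. Put
\[
\mu=\lambda_0\zeta+\sum_{c\neq0}\lambda_cm_c,\qquad \nu=\mu+\mu^p+\dots+\mu^{q/p}.
\]
Then $\nu$ is Galois invariant, so it lies in $K_0$. It satisfies
\[
\nu^p-\nu=\mu^q-\mu=\lambda_0(\zeta^q-\zeta)+\sum_{c\neq0}\lambda_cf_c\eqqcolon f .
\]
If $\lambda_0\neq0$, let $\ell=y$. Otherwise let $\ell=y-cx$ for some $c$ with $\lambda_c\neq0$. By \eqref{eq.zeta}, the function $f$ has a pole of order $q$ along $\ell=0$, and $\ell^qf$ reduces to a nonzero constant multiple of $x$ in the residue field $k((x))$. It follows that $\nu$ has a pole of order $q/p$, and that $\ell^qf$ has the same reduction as $(\ell^{q/p}\nu)^p$. But $x$ is not a $p$-th power in $k((x))$.
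\end{proof}

\begin{proposition}\label{prop.free}
The image of $\rho$ contains a free pro-$p$ group of rank two.
\end{proposition}

\begin{proof}
By \eqref{eq.linear}, Lemma~\ref{lem.indep} and Lemma~\ref{lem.matrix}(d), the image contains elements $1+Z_1$ and $1+Z_2$ with
\[
Z_i\equiv\Sigma T_i\pmod{J^2}.
\]
Consider the continuous ring homomorphism $\bF_p\nc{\tau_1,\tau_2}\to\Lambda$ given by $\tau_i\mapsto Z_i$. Let $\Theta$ be a nonzero series whose lowest homogeneous part $\Theta_n$ has degree $n$. Its image is congruent to $\Sigma^n\,\Theta_n(T_1,T_2)$ modulo $J^{n+1}$. This is nonzero because $\Sigma$ is not nilpotent. So the homomorphism is injective.

By the Magnus embedding theorem \cite[Theorem 7.16]{Koc02}, the elements $1+\tau_1$ and $1+\tau_2$ freely generate a free pro-$p$ group. Hence so do $1+Z_1$ and $1+Z_2$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm.main}
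The Main Theorem holds.
\end{theorem}

\begin{proof}
Normality and part (a) are Lemma~\ref{lem.blowup}, the paragraph following it, and Proposition~\ref{prop.tame}. Part (b) is Corollary~\ref{cor.total}.

For (c), the image of $\rho$ is a pro-$p$ group, so it equals $\rho(P_E)$ by Corollary~\ref{cor.total}. Lift $1+Z_1$ and $1+Z_2$ to $\gamma_1,\gamma_2\in P_E$. Since $P_E$ is pro-$p$, these lifts define a homomorphism from the free pro-$p$ group of rank two to $P_E$. Its composite with $\rho$ is injective by the proof of Proposition~\ref{prop.free}.
\end{proof}

\begin{remark}
Dropping the term $a^{q-1}z$ gives the normal singularity $z^q=b$. The proof of Lemma~\ref{lem.blowup} shows that it has the same resolution graph as $\hat X$. It is universally homeomorphic to a smooth germ, so its local fundamental group is trivial.
\end{remark}

\begin{remark}
Setting $T_1=T_2=T$ turns $\rho$ into a representation $\Pi(\hat X)\to\mathrm{GL}_4(\bF_q[[T]])$. The image of $P_E$ contains an element $1+\Sigma T+\cdots$, which has infinite order. So infinite wild inertia already occurs in a linear quotient.
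\end{remark}

\section{Applications to Towers of Covers}

\begin{corollary}\label{cor.towers}
Work in Setup~\ref{setup}.
\begin{enumerate}
\item The affine surface $X$ has a tower of Galois quasi-\'etale covers $X_n\to X$ of $p$-power degree in which infinitely many steps are wildly ramified along a divisor over $E$.
\item For no finite extension $L/K$ do all quasi-\'etale covers of $\hat X$ become tame, after base change to $L$, along the valuations extending $E$.
\item For every finite $p$-group $G$, there are quasi-\'etale covers $Y_2\to Y_1\to\hat X$ such that $Y_2\to Y_1$ is Galois with group $G$ and totally ramified along the unique divisor over $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take the covers defined by $\pi_1^{\text{\'et}}(U)\to G_n$. Their wild inertia groups at $E$ are the images of $P_E$ in $G_n$. These have unbounded order.

(b) Such a base change replaces $P_E$ by an open subgroup, which is still infinite.

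(c) A free pro-$p$ group of rank two has open free subgroups of arbitrarily large rank. So $G$ is a continuous quotient of a subgroup of the image of $\rho$. It is then a subquotient of the image of $\Pi(\hat X)$ in $G_n$, for $n\gg0$. Now apply the Galois correspondence and Corollary~\ref{cor.total}.
\end{proof}

\begin{theorem}\label{thm.plane}
Theorem A holds.
\end{theorem}

\begin{proof}
We first construct a finite separable map $\hat X\to\Spec k[[u,v]]$ that is tame along every curve.

Let $V$ be the space of polynomials in $x,y,z$ of degree at most $3$ that vanish at the origin. At every closed point of the smooth surface $U$, the space $V$ surjects onto the space of $2$-jets. For a pair $(u,v)$, let $j$ be its Jacobian in local coordinates. Call the pair \emph{bad} at a point if $j$, $dj\wedge du$ and $dj\wedge dv$ all vanish there. The bad pairs of $2$-jets form a closed subset of the irreducible hypersurface $\{j=0\}$. This subset is proper: since $p$ is odd, the pair $(t_1,t_2^2)$ in local coordinates $t_1,t_2$ is not bad. So the bad pairs have codimension at least two, and a general $(u,v)\in V^2$ is bad at only finitely many points of $U$.

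A general pair is also a system of parameters at the origin. It thus defines a finite separable map $\hat X\to\Spec k[[u,v]]$. Let $B\subset\hat X$ be an irreducible curve along which this map ramifies. Then $j$ vanishes to order one along $B$, so the different exponent is $1$. Moreover, $du$ or $dv$ is nonzero on $B$, so the residue field extension is separable. If $p$ divided the ramification index, the different exponent would be at least $p$. So the map is tame along $B$.

Let $C$ be the branch curve, and let $D$ be the divisor over $\Spec k[[u,v]]$ induced by $E$. For a Galois quasi-\'etale cover $Y\to\hat X$, the Galois closure of $Y\to\Spec k[[u,v]]$ is \'etale off $C$ and tame at the generic points of $C$. Its wild inertia group at $D$ has the wild inertia group of $Y\to\hat X$ at $E$ as a subquotient. The latter has unbounded order by Theorem~\ref{thm.main}.
\end{proof}

\section{Log Canonical Surface Case}

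Let $Y\to Z$ be a quasi-\'etale cover of $\bQ$-Gorenstein germs. Let $F$ be a divisor over $Y$ lying over the divisor $E$ over $Z$, with ramification index $e$ and different exponent $d$. The log discrepancies satisfy
\begin{equation}\label{eq.discrep}
a(F,Y)=e\cdot a(E,Z)+(d-e+1).
\end{equation}
Here $d\geq e-1$, with equality exactly when the extension of valuation rings is tame. So if $Z$ is log canonical, then so is $Y$. In that case, $a(F,Y)=0$ if and only if $a(E,Z)=0$ and $F$ is tame over $E$.

We recall what we need from the classification in \cite[\S3.3]{Kol13}. Let $Z$ be a germ that is log canonical but not log terminal. On any log resolution, the curves of log discrepancy zero form a nonempty connected set. On the minimal log resolution there are three possibilities.
\begin{enumerate}[label=(\roman*)]
\item There is a single such curve $E$. It is then the only divisor over $Z$ of log discrepancy zero. Contracting the other curves gives a surface $Z'$. At each closed point of $E$, this surface is formally a quotient of $\Spec k[[u,v]]$ by some $\mu_m$, with $E$ the image of $\{u=0\}$.
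\item These curves form a cycle, which is the whole exceptional divisor.
\item These curves form a chain of length at least two.
\end{enumerate}

\begin{theorem}\label{thm.lc}
Let $Z$ be a log canonical germ. There is a quasi-\'etale cover $\tilde Z\to Z$ such that every Galois quasi-\'etale cover of $\tilde Z$ is tame along every divisor over $\tilde Z$. In particular, the wild inertia groups in $\Pi(Z)$ are finite, of bounded order.
\end{theorem}

\begin{proof}
We may replace $Z$ by a quasi-\'etale cover. If some such cover is log terminal, then its local fundamental group is finite by \cite[Theorem B]{CRY25}, and we take the universal cover. So assume that no quasi-\'etale cover of $Z$ is log terminal.

\emph{The case where some cover is of type (i).} We may assume that $Z$ itself is. Let $Y\to Z$ be a Galois quasi-\'etale cover. Since $Y$ has a divisor of log discrepancy zero, \eqref{eq.discrep} shows that the cover is tame along $E$. A quotient map by $\mu_m$ has separable degree prime to $p$. By Lemma~\ref{lem.abh}(b), the closed points of the normalization of $Z'$ in $Y$ therefore have stabilizers of order prime to $p$. The inertia group of any divisor lies in such a stabilizer.

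\emph{The case where some cover is of type (ii).} Again assume that $Z$ is, and let $W$ be its minimal log resolution. By proper base change, $W$ has an \'etale double cover $W_2$ whose exceptional divisor is a cycle twice as long. Suppose that a Galois quasi-\'etale cover $Y\to Z$ is wild along a component $E$ of the cycle in $W$. After enlarging $Y$, we may assume that its function field contains that of $W_2$.

Let $R\subset W_2$ be the union of the centers of the divisors over $Y$ of log discrepancy zero. This set is nonempty and stable under the covering involution. By \eqref{eq.discrep}, it is a union of nodes and components of the cycle, and it contains neither of the two components over $E$. It is connected, being the image of the corresponding connected set on a sufficiently high log resolution of $Y$. Now the components that do not lie over $E$ form two disjoint chains. These chains contain $R$ and are swapped by the involution. This is a contradiction.

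So every Galois quasi-\'etale cover is tame along the whole cycle. We conclude as in the previous case, applying Lemma~\ref{lem.abh}(b) on $W$.

\emph{The case where every cover is of type (iii).} Let $Y\to Z$ be a Galois quasi-\'etale cover with group $G$. The group acts on the minimal log resolution of $Y$ and preserves the chain. A subgroup $G_0$ of index at most two preserves each of its curves. So $G_0$ fixes a node of the chain, as well as both branches through that node.

A Sylow $p$-subgroup of $G_0$ acts trivially on the two tangent lines, hence on the tangent plane. It therefore lies in the inertia group of the curve obtained by blowing up the node. That curve has log discrepancy zero, so the Sylow subgroup is trivial by \eqref{eq.discrep}. Thus the Sylow $p$-subgroups of $\Pi(Z)$ have order at most two. It follows that $\Pi(Z)$ has an open subgroup of order prime to $p$, and we let $\tilde Z$ be the corresponding cover.
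\end{proof}

\begin{question}
Does Theorem~\ref{thm.lc} hold for log canonical singularities of higher dimension? Does it hold for rational surface singularities? The germ $\hat X$ is Gorenstein and not log canonical, so it is not rational.
\end{question}

\begin{thebibliography}{BCGST19}

\bibitem[Art77]{Art77} M.~Artin, \emph{Coverings of the rational double points in characteristic $p$}, Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 11--22.

\bibitem[BCGST19]{BCGST19} B.~Bhatt, J.~Carvajal-Rojas, P.~Graf, K.~Schwede and K.~Tucker, \emph{\'Etale fundamental groups of strongly $F$-regular schemes}, Int. Math. Res. Not. (2019), 4325--4339.

\bibitem[CST18]{CST18} J.~Carvajal-Rojas, K.~Schwede and K.~Tucker, \emph{Fundamental groups of $F$-regular singularities via $F$-signature}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018), 993--1016.

\bibitem[CRS]{CRS} J.~Carvajal-Rojas and A.~St\"abler, \emph{On the local \'etale fundamental group of KLT threefold singularities}, with an appendix by J.~Koll\'ar, arXiv:2004.07628.

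\bibitem[CRY25]{CRY25} J.~Carvajal-Rojas and T.~Yasuda, \emph{On the behavior of stringy motives under Galois quasi-\'etale covers}, Doc. Math. \textbf{30} (2025), 709--751.

\bibitem[CR12]{CR12} A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge--Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012), 663--781.

\bibitem[CS93]{CS93} S.~D.~Cutkosky and H.~Srinivasan, \emph{Local fundamental groups of surface singularities in characteristic $p$}, Comment. Math. Helv. \textbf{68} (1993), 319--332.

\bibitem[GS64]{GS64} E.~S.~Golod and I.~R.~Shafarevich, \emph{On the class field tower}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.

\bibitem[GKP16]{GKP16} D.~Greb, S.~Kebekus and T.~Peternell, \emph{\'Etale fundamental groups of Kawamata log terminal spaces, flat sheaves, and quotients of abelian varieties}, Duke Math. J. \textbf{165} (2016), 1965--2004.

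\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[GM71]{GM71} A.~Grothendieck and J.~P.~Murre, \emph{The tame fundamental group of a formal neighbourhood of a divisor with normal crossings on a scheme}, Lecture Notes in Math. 208, Springer, 1971.

\bibitem[KS10]{KS10} M.~Kerz and A.~Schmidt, \emph{On different notions of tameness in arithmetic geometry}, Math. Ann. \textbf{346} (2010), 641--668.

\bibitem[Koc02]{Koc02} H.~Koch, \emph{Galois theory of $p$-extensions}, Springer Monographs in Mathematics, Springer, 2002.

\bibitem[Kol13]{Kol13} J.~Koll\'ar, \emph{Singularities of the minimal model program}, Cambridge Tracts in Math. 200, Cambridge Univ. Press, 2013.

\bibitem[Lan56]{Lan56} S.~Lang, \emph{Algebraic groups over finite fields}, Amer. J. Math. \textbf{78} (1956), 555--563.

\bibitem[Mum61]{Mum61} D.~Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

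\bibitem[Xu14]{Xu14} C.~Xu, \emph{Finiteness of algebraic fundamental groups}, Compos. Math. \textbf{150} (2014), 409--414.

\end{thebibliography}
\end{document}
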